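\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{df}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\overline p}
\newcommand{\bP}{\overline P}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Robust estimation of a unimodal density in every dimension]{Robust estimation of a unimodal density in every dimension. Sharp local rates for the $\mathbb{L}_1$-loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate a density on $\R^d$, $d\ge2$, for the total variation loss, assuming only that its superlevel sets are convex. Baraud, Halconruy and Maillard built robust and adaptive estimators under shape constraints on the line, and asked whether the restriction to the line is inherent to robustness. We show that it is not. We construct an estimator which needs no information on the mode, the support, the height or the tails of the density. Its risk is bounded, for every unimodal density $p$, by about three times the distance from $p$ to the average distribution of the data, plus a multiple of an explicit affine invariant functional $R_n(p)$. We also prove that $R_n(p)$ is, up to constants, the local minimax risk at every unimodal density whose superlevel sets are homothetic concentric ellipsoids. No logarithmic factor is lost and no regularity is assumed. It follows that the minimax risk over the unimodal densities bounded by $B$ on a set of unit volume is of order $(\log B/n)^{2/(d+5)}$, which extends a theorem of Birg\'e to all dimensions. It also follows that adaptation to piecewise constant densities has a phase transition: the local rate at the uniform density on a ball is $n^{-1/2}$ for $d=2$, $n^{-1/2}\log n$ for $d=3$ and $n^{-2/(d+1)}$ for $d\ge4$.
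\end{abstract}

\maketitle

\section{Introduction}

On the line, the estimation of a monotone or unimodal density for the $\mathbb{L}_1$-loss is well understood. Birg\'e \cite{B87,B89} proved that the minimax risk over the nonincreasing densities bounded by $B$ on $[0,1]$ is of order $(\log B/n)^{1/3}$. He showed that the estimator of Grenander \cite{Gre} reaches this bound without knowing $B$ and converges at rate $n^{-1/2}$ at step functions, and he later dispensed with the knowledge of the mode \cite{B97}. Baraud, Halconruy and Maillard \cite{BHM}, building on Baraud \cite{Bar} and on the minimum distance method of Yatracos \cite{Yat} and Devroye and Lugosi \cite{DL}, obtained the same behaviour from a \emph{TV-estimator} which is moreover robust. It tolerates misspecification, contamination and outliers, and the data need not be identically distributed.

The analysis in \cite{BHM}, like that of Baraud and Birg\'e \cite{BB} for the Hellinger loss, rests on \emph{extremal points}. These are the densities $\bp$ for which the sets $\{q>\bp\}$ and $\{q<\bp\}$ form Vapnik--Chervonenkis classes as $q$ ranges over the model. The notion breaks down in the plane, where even the model of uniform densities on polygons has no extremal point. The paper \cite{BHM} ends by asking whether this limitation to the line comes from the method or from the requirement of robustness.

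A natural model in which to settle the question is that of all \emph{unimodal} densities on $\R^d$, by which we mean those with convex superlevel sets. It contains the uniform densities on convex bodies and all concave, log-concave and $s$-concave densities. The likelihood is unbounded on it. Estimators based on level sets were proposed by Sager \cite{Sag}, Hartigan \cite{Har} and Polonik \cite{Pol95,Pol98}, and Tsybakov \cite{Tsy} studied the minimax estimation of a single level set. Polonik's analysis relies on an entropy integral. It gives the rate $n^{-2/7}$ in the plane under suitable assumptions, but the integral diverges from dimension 3 on.

Much more is known for the smaller class of log-concave densities, for which we refer to the survey of Samworth \cite{Sam}. Kim and Samworth \cite{KS} and Kur, Dagan and Rakhlin \cite{KDR} determined the minimax rates up to logarithms, and Feng \emph{et al.} \cite{FGKS} proved adaptation properties of the maximum likelihood estimator for $d\le3$. The work closest to our worst-case bound is that of Diakonikolas, Kane and Stewart \cite{DKS}. They obtained the rate $n^{-2/(d+5)}$, up to logarithms, for log-concave densities by approximating level sets by polytopes. On a class of unimodal densities with known height and known bounded support, this exponent can also be derived from \cite{Yat} and Bronshtein's entropy bound \cite{Bro}. These arguments are tuned to the worst case. We know of no estimator on the whole unimodal model that is optimal for $d\ge3$, and of no description of the attainable risk at a given density for $d\ge 2$.

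We provide both. Like the TV-estimator, our estimator compares two densities $p$ and $q$ by counting the observations in $\{q>p\}$. The difference is that we first cut this set into cells on which $\log(q/p)$ has a fixed order of magnitude, and trim each cell at a resolution dictated by that magnitude. We obtain the following results in every dimension $d\ge2$.
\begin{itemize}
\item The estimator satisfies an oracle inequality over all unimodal densities, with a leading constant arbitrarily close to the constant 3 of \cite{BHM} and with the same robustness properties (Theorem~\ref{thm-up}).
\item The remainder $R_n(p)$ in this inequality is an explicit functional of the volumes of the superlevel sets of $p$. Whatever these volumes are, it is the order of the local minimax risk when the sets are concentric balls (Theorem~\ref{thm-low}).
\item Birg\'e's minimax theorem extends to $\R^d$, with the exact dependence on the height of the density (Corollary~\ref{cor-B}).
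\item The estimator adapts to densities that take $k$ values. The rate is $k^{3/4}/\sqrt n$ in the plane, and a parametric rate is impossible for $d\ge4$, even with clean data (Corollary~\ref{cor-k}).
\end{itemize}
For unimodality, the answer to the question of \cite{BHM} is therefore that robustness is compatible with optimal rates in every dimension. What changes with the dimension is the rate of adaptation, and this change has nothing to do with robustness.

Section~\ref{s2} fixes the framework. The estimator and the two main theorems are presented in Section~\ref{s3}. Sections~\ref{s4} and~\ref{s5} deal with bounded and piecewise constant densities. Section~\ref{s6} discusses the limits of our results and Section~\ref{s7} contains the proofs.

\section{The statistical framework and main notations}\label{s2}

We observe independent random variables $X_1,\dots,X_n$ in $\R^d$, $d\ge2$, with arbitrary distributions $P_1^\star,\dots,P_n^\star$. We set
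\[
P^\star=\frac1n\sum_{i=1}^nP_i^\star\quad\text{and}\quad P_n=\frac1n\sum_{i=1}^n\delta_{X_i}.
\]
The loss is $\TV(P,Q)=\sup_A[P(A)-Q(A)]$. Densities are taken with respect to the Lebesgue measure $|\cdot|$. They are denoted by lower case letters, and their distributions by the corresponding capitals.

Let $\cU$ be the set of densities $p:\R^d\to[0,+\infty]$ such that $\{p\ge t\}$ is closed and convex for all $t>0$. Every density with convex superlevel sets has a version in $\cU$. Our model is a nonempty subset $\overline\cM$ of $\cU$, the main case being $\overline\cM=\cU$. As in \cite{BHM}, the estimator is built on a countable subset $\cM$ of $\overline\cM$ which is dense for the $\mathbb{L}_1$-norm.

The letters $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line. We write $a\asymp b$ when $cb\le a\le Cb$. Throughout,
\[
\gamma=\frac2{d+1},\qquad\beta=1-\gamma,\qquad g(\lambda,v)=v\wedge\left(v^\beta\lambda^{-\gamma}\right)\quad\text{for $\lambda>0$, $v\ge0$.}
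\]
The function $g$ is nondecreasing in $v$ and nonincreasing in $\lambda$, and it equals $(\lambda v)^\beta/\lambda$ when $\lambda v\ge1$. It is the order of the volume removed from a ball of volume $v$ by cutting off all its caps of volume $1/\lambda$.

A \emph{bracket} is a pair of Borel sets $F^-\subset F^+$. Its width is $|F^+\setminus F^-|$, and it contains the set $F$ if $F^-\subset F\subset F^+$.

\section{A trimmed TV-estimator}\label{s3}

We need a system of brackets for convex sets that does not refer to a fixed bounded domain. The following lemma, proved in Subsection~\ref{s71}, supplies one.

\begin{lem}\label{lem-br}
To each $\lambda>0$ and each convex body $H$ with $\lambda|H|\ge1$ one can attach a finite family $\cB_\lambda(H)$ of brackets with the following properties.
\begin{itemize}
\item[(i)] The widths are at most $g(\lambda,|H|)$, and every compact convex subset of $H$ is contained in one of the brackets.
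\item[(ii)] Let $K$ be a convex body with $\lambda|K|\ge1$ and let $m\ge1$. The union of the families $\cB_\lambda(H)$ over all $H\subset K$ with $1\le\lambda|H|\le m$ has at most $\exp[C(m^\beta+\log(\lambda|K|))]$ elements.
\end{itemize}
\end{lem}

A \emph{dyadic interval} is an interval $L=[i2^{-l},(i+1)2^{-l})$ with $i\in\mathbb Z$ and $l\ge0$. We denote its length by $\eps_L\le 1$ and set
\[
y_L=\exp(\inf L),\qquad\lambda_L=n\eps_L^2y_L .
\]
When $l\ge1$, the parent of $L$ is the dyadic interval of length $2\eps_L$ that contains it. Let $\cW$ be the set of pairs $(I,J)$ of dyadic intervals of the same length $\eps\le1/2$ such that $J$ lies to the right of $I$, $I$ and $J$ are not adjacent, and their parents are adjacent. Then $J$ is $I+2\eps$ or $I+3\eps$. This is the usual Whitney decomposition of the complement of the diagonal. For $p,q\in\cM$, the set $\{q>p\}$ is the disjoint union of
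\[
S_0=\bigcup_{j\in\mathbb Z}\{p<e^{j-1},\ q\ge e^j\}\quad\text{and the cells}\quad S_{I,J}=\{\log p\in I,\ \log q\in J\},\ (I,J)\in\cW .
\]
We have $\log(q/p)>1$ on $S_0$ and $\eps_I<\log(q/p)<4\eps_I$ on $S_{I,J}$.

A cell can be written $S_{I,J}=H\setminus(F_1\cup F_2)$ with the closed convex sets
\[
H=\{p\ge y_I\}\cap\{q\ge y_J\},\quad F_1=H\cap\{\log p\ge\sup I\},\quad F_2=H\cap\{\log q\ge\sup J\}.
\]
We trim it as follows, with $\lambda=\lambda_I$. If $\lambda|H|<1$, we set $A_{I,J}=\varnothing$. Otherwise we pick in $\cB_\lambda(H)$ brackets that contain $H$, $F_1$ and $F_2$, and we form $H^-\setminus(F_1^+\cup F_2^+)$. We let $A_{I,J}$ be this set if its volume is at least $g(\lambda,|H|)$, and $A_{I,J}=\varnothing$ if not. In all cases,
\begin{equation}\label{eq-trim}
A_{I,J}\subset S_{I,J}\quad\text{and}\quad|S_{I,J}\setminus A_{I,J}|\le4g(\lambda_I,|H|).
\end{equation}
Finally, we fix $\theta\in(0,1/4]$ and define
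\[
A(P,Q)=S_0\cup\bigcup_{(I,J)\in\cW}A_{I,J},\qquad T(P,Q)=\left[P_n-P-\theta(Q-P)\right]\big(A(P,Q)\big),
\]
and $T(P)=\sup_{q\in\cM}T(P,Q)$. A \emph{trimmed TV-estimator} is any measurable choice of $\widehat p\in\cM$ such that
\[
T(\widehat P)\le\inf_{p\in\cM}T(P)+\frac1n .
\]

With $\theta=0$ and no trimming, this is the estimator of \cite{BHM}. The idea behind the trimming is that a convex set can bend around individual observations, whereas a jump of relative size $\eps$ at height $y$ can only be located on regions of volume at least $1/(n\eps^2y)$. Finer details of a cell carry noise and no usable signal. The term in $\theta$ is a margin proportional to the signal, as in the robust tests of Le Cam and Birg\'e. It allows us to do without chaining. The use of brackets for convex sets beyond the Donsker regime is borrowed from \cite{KDR}.

\subsection{Properties of the estimator}
The following functional plays the part that the degree of an extremal point plays in \cite{BHM}.

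\begin{df}
For $p\in\cU$ and $t>0$, let $V(t)=|\{p>t\}|$ and
\[
w(t)=\inf_{s>t}\ \max\left\{V(t)-V(s),\ g\left(n(\sqrt s-\sqrt t)^2,V(t)\right)\right\}.
\]
We set $R_n(p)=\int_0^\infty w(t)\,dt$.
\end{df}

One may read $w(t)$ as the volume by which the set $\{p>t\}$ is uncertain. The first term in the maximum is the volume of the region where $p$ is too close to $t$. The second is the error made in locating a convex boundary across which the density jumps from $t$ to $s$. Since $w\le V$ and $\int V=1$, we have $R_n(p)\le1$.

\begin{prop}\label{prop-R}
The functional $R_n$ is invariant under invertible affine transformations of $\R^d$ and is upper semicontinuous for the $\mathbb{L}_1$-norm. For each $p\in\cU$, $R_n(p)\to0$ as $n\to\infty$.
\end{prop}

\begin{thm}\label{thm-up}
Whatever the distributions $P_1^\star,\dots,P_n^\star$, every trimmed TV-estimator satisfies
\begin{equation}\label{eq-up}
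\E\left[\TV(P^\star,\widehat P)\right]\le\inf_{p\in\overline\cM}\left\{(3+8\theta)\TV(P^\star,P)+\frac C\theta R_n(p)\right\}.
\end{equation}
For all $\xi>0$, with probability at least $1-e^{-\xi}$, the loss $\TV(P^\star,\widehat P)$ does not exceed the right-hand side of \eqref{eq-up} by more than $2\sqrt{2\xi/n}$.
\end{thm}

The proofs are given in Subsections~\ref{s72} and~\ref{s73}. The parameter $\theta$ affects the constants only, and one may always take $\theta=1/4$. We do so from now on.

Inequality \eqref{eq-up} involves the data only through their average distribution. If $P_i^\star=(1-\alpha_i)P+\alpha_iQ_i$ with $p\in\overline\cM$ and arbitrary $Q_i$, the bound exceeds the one for clean data by at most $5n^{-1}\sum_i\alpha_i$. This covers contamination and outliers. The bound is also useful when $P^\star$ is unimodal and none of the $P_i^\star$ is.

\subsection{Optimality}
For $p\in\cU$, let $p^\circ\in\cU$ be its symmetric decreasing rearrangement. Its superlevel sets are the centred balls with the same volumes as those of $p$, so that $R_n(p^\circ)=R_n(p)$. We consider the neighbourhood
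\[
\mathcal N_n(p)=\left\{q\in\cU:\ q\le2p^\circ\text{ a.e. and }\TV(Q,P^\circ)\le R_n(p)\right\}.
\]
We write $\E_Q$ for the expectation when the data are i.i.d.\ with distribution $Q$.

\begin{thm}\label{thm-low}
Let $\overline\cM=\cU$. For all $p\in\cU$ and $n\ge1$,
\[
cR_n(p)\le\inf_{\widetilde P}\sup_{q\in\mathcal N_n(p)}\E_Q\left[\TV(Q,\widetilde P)\right]\le\sup_{q\in\mathcal N_n(p)}\E_Q\left[\TV(Q,\widehat P)\right]\le CR_n(p),
\]
where the infimum is over all estimators.
\end{thm}

The last inequality follows from \eqref{eq-up}. The first is proved in Subsection~\ref{s74}. The constants do not depend on $p$, which may be unbounded, discontinuous or heavy-tailed, and may vary with $n$. By affine invariance, balls can be replaced by homothetic concentric ellipsoids. Thus a single estimator is within a constant factor of the best estimator that is told the neighbourhood in which the density lies, simultaneously at all these densities.

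\section{Estimating a bounded unimodal density}\label{s4}

For $B\ge4$, let $\cU(B)$ be the set of $p\in\cU$ such that $\|p\|_\infty\,|\{p>0\}|\le B$. For any $p\in\cU$, let
\[
\Lambda(p)=\int_0^\infty\big(tV(t)\big)^\beta\,\frac{dt}t .
\]

\begin{cor}\label{cor-B}
For all $p\in\cU$, $R_n(p)\le C\Lambda(p)^{(d+1)/(d+5)}n^{-2/(d+5)}$. Moreover, when $\overline\cM=\cU$,
\[
\inf_{\widetilde P}\sup_{q\in\cU(B)}\E_Q\left[\TV(Q,\widetilde P)\right]\asymp\sup_{q\in\cU(B)}\E_Q\left[\TV(Q,\widehat P)\right]\asymp1\wedge\left(\frac{\log B}n\right)^{2/(d+5)}.
\]
\end{cor}

Setting formally $d=1$ gives back Birg\'e's rate. Boundedness and compact support are not needed for the rate $n^{-2/(d+5)}$. For instance, $\Lambda(p)$ is finite when $p(x)\le a(\|x\|^{-d+\alpha}\wedge\|x\|^{-d-\alpha})$ for some $a>0$ and $\alpha\in(0,d)$.

\begin{proof}
Let $\eps\in(0,1]$ and take $s=(1+\eps)t$, so that $(\sqrt s-\sqrt t)^2\ge\eps^2t/9$. We have
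\begin{equation}\label{eq-eps}
w(t)\le V(t)-V((1+\eps)t)+CV(t)^\beta(n\eps^2t)^{-\gamma},\qquad\int_0^\infty\left[V(t)-V((1+\eps)t)\right]dt\le\eps .
\end{equation}
Hence $R_n(p)\le\eps+C(n\eps^2)^{-\gamma}\Lambda(p)$. The first claim follows by optimizing in $\eps$, since $R_n(p)\le1$.

Let $p\in\cU(B)$ and $v=|\{p>0\}|$. The levels $t\le1/v$ contribute at most $1/\beta$ to $\Lambda(p)$. By H\"older's inequality, the levels $t\in[1/v,B/v]$ contribute at most $(\log B)^\gamma$. Theorem~\ref{thm-up} then gives the upper bound.

For the lower bound, let $a=1/(1+\log(B/2))$ and take $p$ with $V(t)=a/(t\vee1)$ for $t<B/2$ and $V(t)=0$ otherwise. Then $\mathcal N_n(p)\subset\cU(B)$. Let $\eps=[1\wedge(na)^{-2/(d+5)}]/2$, $t\in[1,B/2)$ and $s>t$. If $1-t/s\ge\eps$, then $V(t)-V(s)\ge\eps V(t)$. Otherwise $(\sqrt s-\sqrt t)^2\le\eps^2t$, and
\[
g(n\eps^2t,V(t))=V(t)\left[1\wedge(na\eps^2)^{-\gamma}\right]\ge\eps V(t).
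\]
Thus $R_n(p)\ge\eps a\log(B/2)\ge c\eps$, and Theorem~\ref{thm-low} applies.
\end{proof}

\section{Estimating a piecewise constant unimodal density}\label{s5}

Let $\cO_k$ be the set of $p\in\cU$ that take at most $k$ positive values. Their superlevel sets are arbitrary convex sets. On the line, these densities are extremal and are estimated at rate $\sqrt{k/n}$ \cite{BHM}. For $1\le k\le n^{2/(d+5)}$, we set
\[
\rho_{k,n}=\begin{cases}k^{3/4}n^{-1/2}&\text{if $d=2$,}\\ kn^{-1/2}\log\left(e\sqrt n/k^2\right)&\text{if $d=3$,}\\(k^2/n)^{2/(d+1)}&\text{if $d\ge4$.}\end{cases}
\]

\begin{cor}\label{cor-k}
For $1\le k\le n^{2/(d+5)}$, we have $\sup_{p\in\cO_k}R_n(p)\asymp\rho_{k,n}$. In particular, when $\overline\cM=\cU$,
\[
\E\left[\TV(P^\star,\widehat P)\right]\le\inf_{1\le k\le n^{2/(d+5)}}\left\{5\inf_{p\in\cO_k}\TV(P^\star,P)+C\rho_{k,n}\right\}.
\]
The minimax risk over $\cO_{2k}$ is at least $c\rho_{k,n}$ if $d\ne3$, and at least $ck/\sqrt n$ if $d=3$.
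\end{cor}

The proof is in Subsection~\ref{s75}. For $k=1$ and $d=2$, every uniform density on a convex polygon is estimated robustly at rate $n^{-1/2}$, with a constant that does not depend on the number of vertices. This is the example raised in \cite{BHM}.

All the densities in $\cO_1$ have the same value of $R_n$. By Theorem~\ref{thm-low}, the local minimax risk at the uniform density on a ball of $\R^3$ is therefore exactly of order $n^{-1/2}\log n$. The logarithm comes from neighbours with about $\log n$ small steps near the sphere, each of which costs $n^{-1/2}$. For $d\ge4$, the rate $n^{-2/(d+1)}$ is the classical one for estimating a convex body from a uniform sample; see for instance \cite{KDR}. Our estimator reaches it without knowing that the density is uniform.

\section{Concluding remarks}\label{s6}

\subsection{About computation}
We give no efficient algorithm for the trimmed TV-estimator, and we have not made the constants that depend on $d$ explicit. For convex regression, Kur and Putterman \cite{KP} obtained nearly minimax estimators in polynomial time when $d$ is fixed. It would be interesting to know whether \eqref{eq-up} can be achieved in this way.

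\subsection{About the scope of the results}
The functional $R_n$ sees the superlevel sets only through their volumes. Theorem~\ref{thm-low} shows that it cannot be improved when these sets are round, but we do not claim that it is the local minimax risk when they have flat faces. Theorem~\ref{thm-up} applies to every log-concave or $s$-concave model, but it exploits unimodality only. It does not give the faster rate $n^{-2/(d+4)}$ which is attainable, up to logarithms, under log-concavity \cite{KDR}.

\section{Proofs}\label{s7}

\subsection{Proof of Lemma~\ref{lem-br}}\label{s71}
We use Bronshtein's theorem \cite{Bro} in the form given in \cite[Corollary 2.7.9]{VW}: for $d\ge2$ and $u\in(0,1]$, the compact convex subsets of a ball $E$ are contained in at most $\exp(Cu^{-(d-1)/2})$ brackets of width at most $u|E|$. By an affine change of variables, the same holds for any ellipsoid $E$. We fix one such family for each pair $(E,u)$.

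Write $rE$ for the dilation of an ellipsoid $E$ about its centre. Call $E$ and $E'$ \emph{close} if $E\subset2E'$ and $E'\subset2E$. Let $\mathcal E$ be a maximal family of ellipsoids, no two of which are close. By John's theorem, a convex body $H$ satisfies $E_0\subset H\subset dE_0$ for some ellipsoid $E_0$. Choose $E_H\in\mathcal E$ close to $dE_0$. Then $H\subset2E_H$ and $|2E_H|\le(4d)^d|H|$. Let $\cB_\lambda(H)$ be the family attached to $2E_H$ and to $u=(4d)^{-d}(\lambda|2E_H|)^{-\gamma}$. It satisfies (i), it depends on $H$ only through $E_H$, and it has at most $\exp[C(\lambda|H|)^\beta]$ elements.

To prove (ii), it remains to count the ellipsoids $E_H$ for $H\subset K$ and $|H|\ge|K|/N$, where $N=\lambda|K|$. Closeness is preserved by affine maps, so we may assume that $K$ lies in the unit ball and that $|K|\ge c$. Then $E_H\subset2dE_0$ lies in the ball of radius $2d$ and has volume at least $c/N$. Its smallest semi-axis is therefore at least $r=c/N$. Two such ellipsoids at Hausdorff distance at most $r$ are close. Since they are described by $d^2+d$ bounded parameters, at most $(CN)^{d^2+d}$ of them belong to $\mathcal E$.\qed

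\subsection{Properties of $R_n$}\label{s72}
For $p\in\cU$, define
\begin{equation}\label{eq-U}
U(t)=V(t)-w(t)=\sup_{s>t}\ \min\left\{V(s),\ V(t)-g\left(n(\sqrt s-\sqrt t)^2,V(t)\right)\right\}.
\end{equation}
The quantity $v-g(\lambda,v)$ is nonnegative and nondecreasing in both $v$ and $\lambda$. Hence $U$ is nonnegative and nonincreasing. In particular, $w$ is measurable.

\begin{proof}[Proof of Proposition~\ref{prop-R}]
An affine map with Jacobian $a$ changes $V(t)$ into $aV(at)$, hence $w(t)$ into $aw(at)$. This leaves $R_n$ unchanged. Since $V$ is right-continuous, $w(t)\to0$ for each $t$ as $n\to\infty$, and $R_n(p)\to0$ by dominated convergence.

Let $p_j\to p$ in $\mathbb L_1$. The corresponding functions $V_j$ converge to $V$ in $\mathbb L_1$, and therefore at all continuity points of $V$. The supremum in \eqref{eq-U} can be restricted to continuity points $s$, as one sees by approaching any $s$ from the left. Thus $\liminf_jU_j(t)\ge U(t)$ for almost all $t$. Since $R_n(p)=1-\int U$, Fatou's lemma gives $\limsup_jR_n(p_j)\le R_n(p)$.
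\end{proof}

We now compare $R_n$ with a sum over dyadic intervals. Fix $\bp\in\cU$. For a dyadic interval $L$, let
\[
K_L=\{\bp\ge y_L\},\quad G_L=\{\log\bp\in L\},\quad N_L=\lambda_L|K_L|,\quad b_L=\lambda_L|G_L|\le N_L .
\]
If $\eps_L=1$, we set $m_L=(N_L\wedge N_L^\beta)/n$ and $r_L=0$. If $\eps_L<1$, we set
\[
m_L=\frac{b_L\wedge N_L^\beta}{n\eps_L}\quad\text{and}\quad r_L=\frac{\log N_L}{n\eps_L}\one_{b_L\ge1}.
\]

\begin{lem}\label{lem-sum}
We have $c/n\le\sum_L(m_L+r_L)\le CR_n(\bp)$.
\end{lem}

\begin{proof}
\emph{Unit intervals.} We index the quantities attached to $[j,j+1)$ by $j$. The function $\phi(x)=x\wedge x^\beta$ is subadditive, and $\phi(ax)\le a^\beta\phi(x)$ for $a\le1$. Since $\sum_jN_j\ge\sum_jb_j\ge n/e$, the lower bound follows. Since $N_j=\sum_{i\ge j}e^{j-i}b_i$, we also have $\sum_j\phi(N_j)\le C\sum_i\phi(b_i)$.

Let $t\in(e^{i-1},e^i)$. If $s\ge e^{i+1}$, then $V(t)-V(s)\ge|G_i|$. If $s<e^{i+1}$, the second term in the definition of $w(t)$ is at least $g(ne^{i+1},|G_i|)$. In both cases the maximum is at least $c\phi(b_i)/(ne^i)$. Integrating in $t$ and summing over $i$, we get
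\begin{equation}\label{eq-unit}
\sum_jm_j\le CR_n(\bp),\quad\text{and hence}\quad\int_0^\infty g(nt,V(t))\,dt\le CR_n(\bp),
\end{equation}
because $g(nt,V(t))\le e^{-j}m_j$ for $t\in[e^j,e^{j+1})$.

\emph{The other terms $m_L$.} When $\eps_L<1$,
\[
m_L=\eps_Ly_L\left[|G_L|\wedge g(\lambda_L,|K_L|)\right]\quad\text{and}\quad\eps_Ly_L\le e\int_{L-2\eps_L}e^z\,dz .
\]
For $t=e^z$ and $l\ge1$, let $L_l$ be the dyadic interval of length $2^{-l}$ such that $z\in L_l-2^{1-l}$. It is contained in $(z+2^{-l},z+3\cdot2^{-l})$. Hence $|K_{L_l}|\le V(t)$, $\lambda_{L_l}\ge n4^{-l}t$, and a point belongs to at most two of the sets $G_{L_l}$. We obtain
\[
\sum_{\eps_L<1}m_L\le e\int_0^\infty\Sigma(t)\,dt\quad\text{with}\quad\Sigma(t)=\sum_{l\ge1}|G_{L_l}|\wedge g(n4^{-l}t,V(t)).
\]
Let $s>t$ and $\sigma=1\wedge\log(s/t)$. The terms with $3\cdot2^{-l}\le\sigma$ add up to at most $2[V(t)-V(s)]$. The others add up to at most $2V(t)$, and also to at most $CV(t)^\beta(n\sigma^2t)^{-\gamma}$ by summing a geometric series. They are thus bounded by $Cg(n\sigma^2t,V(t))$. If $s\le et$, then $\sigma^2t\ge(\sqrt s-\sqrt t)^2$, and otherwise $\sigma=1$. Taking the infimum over $s$ gives $\Sigma(t)\le Cw(t)+Cg(nt,V(t))$. With \eqref{eq-unit}, this proves that $\sum_Lm_L\le CR_n(\bp)$.

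\emph{The terms $r_L$.} Call $L$ \emph{thick} if $\eps_L=1$ or $b_L\ge N_L^\beta$. Then $r_L\le Cm_L$. Every other interval is contained in a child $L_0$ of its closest thick ancestor $M$, and $L_0$ is not thick. Fix such a pair $(M,L_0)$.

The numbers $b_L$ and $N_L$ do not increase when passing from a parent to a child. We may therefore assume that $1\le b_{L_0}<N_{L_0}^\beta\le N_M^\beta$, since otherwise $r_L=0$ for all $L\subset L_0$. In this case $m_M=N_M^\beta/(n\eps_M)$. The $2^j$ subintervals $L$ of $L_0$ of length $2^{-j}\eps_{L_0}$ satisfy $\sum b_L\le2\cdot4^{-j}b_{L_0}$, which also bounds the number of those with $b_L\ge1$. Hence
\[
\sum_{L\subset L_0}r_L\le\frac{2\log N_M}{n\eps_M}\sum_{j\ge0}2^j\left[2^j\wedge(2\cdot4^{-j}b_{L_0})\right]\le\frac{Cb_{L_0}^{2/3}\log N_M}{n\eps_M}\le Cm_M .
\]
Since $M$ has two children, $\sum_Lr_L\le C\sum_Lm_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-up}}\label{s73}
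By Proposition~\ref{prop-R}, the infimum in \eqref{eq-up} is unchanged when $\overline\cM$ is replaced by $\cM$. We fix $\bp\in\cM$, set $\eta=\TV(P^\star,\bP)$ and keep the notations of Lemma~\ref{lem-sum}.

\emph{Step 1: the cost of trimming.} Let $q\in\cM$ and consider the cells of the pair $(Q,\bP)$. On $S_{I,J}$ we have $\bp-q\le C\eps_Jy_J$. Besides, $S_{I,J}\subset G_J$, $H\subset K_J$ and $\lambda_I\le\lambda_J\le e^{3/2}\lambda_I$. By \eqref{eq-trim},
\[
(\bP-Q)(S_{I,J}\setminus A_{I,J})\le C\eps_Jy_J\left[|G_J|\wedge(N_J^\beta/\lambda_J)\right]=Cm_J .
\]
Each $J$ occurs in at most two pairs of $\cW$. Since $\TV(\bP,Q)=(\bP-Q)(\{\bp>q\})$, Lemma~\ref{lem-sum} gives
\begin{equation}\label{eq-norm}
\TV(\bP,Q)\le(\bP-Q)\big(A(Q,\bP)\big)+CR_n(\bp).
\end{equation}

\emph{Step 2: reduction to two suprema.} Let $Z_+=T(\bP)$ and
\[
Z_-=\sup_{q\in\cM}\left[\bP-P_n-\theta(\bP-Q)\right]\big(A(Q,\bP)\big).
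\]
For all $q\in\cM$, we have $T(Q,\bP)\ge(1-2\theta)(\bP-Q)(A(Q,\bP))-Z_-$. Moreover, $T(\widehat P,\bP)\le T(\widehat P)\le Z_++1/n$. We combine these inequalities with \eqref{eq-norm}, and absorb $1/n$ by Lemma~\ref{lem-sum}. This yields
\begin{equation}\label{eq-basic}
\TV(\bP,\widehat P)\le\frac{Z_++Z_-}{1-2\theta}+CR_n(\bp).
\end{equation}
We shall prove that
\begin{equation}\label{eq-Z}
\E[Z_\pm]\le\eta+C\theta^{-1}R_n(\bp).
\end{equation}
Since $1/(1-2\theta)\le1+4\theta\le2$, inequality \eqref{eq-up} then follows from the triangle inequality. Changing one observation changes $Z_++Z_-$ by at most $2/n$. By the bounded differences inequality, $Z_++Z_-$ exceeds its expectation by more than $\sqrt{2\xi/n}$ with probability at most $e^{-\xi}$. This gives the second assertion of the theorem.

\emph{Step 3: removing the contamination.} Let $\nu=P^\star\wedge\bP$ be the largest measure below both $P^\star$ and $\bP$. It has mass $1-\eta$. Let $f=d\nu/dP^\star$, with values in $[0,1]$, and $\nu_n=n^{-1}\sum_if(X_i)\delta_{X_i}$. Then $\E[\nu_n(A)]=\nu(A)$ and, for all Borel sets $A$,
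\begin{equation}\label{eq-cont}
(P_n-\bP)(A)\le(\nu_n-\nu)(A)+(P_n-\nu_n)(\R^d),\qquad(\bP-P_n)(A)\le(\nu-\nu_n)(A)+\eta .
\end{equation}
The variable $(P_n-\nu_n)(\R^d)$ has expectation $\eta$.

A variable $Y$ with values in $[0,1]$ satisfies $\E[e^{\pm\tau(Y-\E Y)}]\le e^{\tau^2\E Y}$ for $\tau\in(0,1]$. By independence and since $\nu\le\bP$, the exponential of $n\tau[\pm(\nu_n-\nu)(A)-\tau\bP(A)]$ has expectation at most 1. For a finite class $\mathcal A$ of sets, Jensen's inequality then gives
\begin{equation}\label{eq-max}
\E\left[\Delta_\tau(\mathcal A)\right]\le\frac{\log(1+2\,\mathrm{card}\,\mathcal A)}{n\tau},\quad\text{where}\quad\Delta_\tau(\mathcal A)=\sup_{A\in\mathcal A}\left[|(\nu_n-\nu)(A)|-\tau\bP(A)\right]_+ .
\end{equation}

We cut each of the sets $A(\bP,Q)$ and $A(Q,\bP)$ into pieces: the trimmed cells $A_{I,J}$, and the sets $S_0\cap G_L$ with $\eps_L=1$. What remains lies in $\{\bp=0\}\cup\{\bp=\infty\}$, which is null for $\nu$ and almost surely for $\nu_n$. Each piece lies in some $G_L$. For a cell, $L=I$ in the case of $A(\bP,Q)$ and $L=J$ in the case of $A(Q,\bP)$. On the piece,
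\[
|q-\bp|\ge(1-e^{-\eps_L})(q\vee\bp)\ge\eps_L\bp/2 .
\]
By \eqref{eq-cont}, $\E[Z_\pm]$ is therefore at most $\eta$ plus the sum over the pieces of $\E[\Delta_{\theta\eps_L/2}(\mathcal A)]$, where $\mathcal A$ is the class of sets described by the piece as $q$ ranges over $\cM$. Each $L$ corresponds to at most two pieces. By Lemma~\ref{lem-sum}, \eqref{eq-Z} will follow if we show that
\begin{equation}\label{eq-piece}
\E\left[\Delta_{\theta\eps_L/2}(\mathcal A)\right]\le C\theta^{-1}(m_L+r_L).
\end{equation}

\emph{Step 4: the trimmed cells.} Let $\lambda=\lambda_I\le\lambda_L$. If $A_{I,J}$ is not empty, then $H\subset K_L$ and, by construction,
\[
1\le(\lambda|H|)^\beta\le\lambda|A_{I,J}|\le b_L .
\]
If $b_L<1$, the class $\mathcal A$ thus reduces to the empty set and there is nothing to prove. Otherwise, a nonempty element of $\mathcal A$ is determined by three brackets from the union in Lemma~\ref{lem-br}(ii), with $K=K_L$ and $m=b_L^{1/\beta}\wedge N_L\ge1$. Hence
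\[
\log(1+2\,\mathrm{card}\,\mathcal A)\le C\left[b_L\wedge N_L^\beta+\log N_L\right],
\]
and \eqref{eq-piece} follows from \eqref{eq-max}.

\emph{Step 5: the pieces of $S_0$.} Let $L=[j,j+1)$ and $\tau=\theta/2$. The piece is $G_L\cap\{q\ge e^{j+2}\}$ in the case of $A(\bP,Q)$, and $G_L\setminus\{q\ge e^{j-1}\}$ in the case of $A(Q,\bP)$. If $N_L<1$, then $\Delta_\tau(\mathcal A)\le(\nu_n+\nu)(G_L)$, whose expectation is at most $2eN_L/n=2em_L$.

If $N_L\ge1$, we bracket the convex set that appears in the piece, intersected with $K_L$, by an element of $\cB_{\lambda_L}(K_L)$. This gives $A^-\subset A\subset A^+\subset G_L$ for each $A\in\mathcal A$, where $\bP(A^+\setminus A^-)\le eN_L^\beta/n$ and the sets $A^\pm$ range over a class $\mathcal A'$ of at most $\exp(CN_L^\beta)$ elements. We use $A^+$ to bound $(\nu_n-\nu)(A)$ and $A^-$ to bound $(\nu-\nu_n)(A)$, and obtain $\Delta_\tau(\mathcal A)\le\Delta_\tau(\mathcal A')+2eN_L^\beta/n$. Inequality \eqref{eq-piece} follows again from \eqref{eq-max}.\qed

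\subsection{Proof of Theorem~\ref{thm-low}}\label{s74}
Let $U$ be given by \eqref{eq-U} and let $W=U\vee(V/2)$. This function is nonincreasing, and since $V-W=w\wedge(V/2)$,
\[
R_n(p)/2\le\int_0^\infty(V-W)\,dt\le R_n(p).
\]
Let $\cD=\{(t,u):\ t>0,\ W(t)<u<V(t)\}$. A \emph{chain} is a finite family of nonempty rectangles $(t_i,s_i)\times(u_i,u_i+a_i)\subset\cD$ such that $s_i\le t_{i+1}$ and $u_{i+1}+a_{i+1}\le u_i$ for all $i$. The theorem is a consequence of the next two lemmas.

\begin{lem}\label{lem-chain}
There is a chain with total area at least $R_n(p)/40$.
\end{lem}

\begin{proof}
Choose $0<z_0<z^\star$ such that $V(z^\star)>0$ and $\int_{z_0}^{z^\star}(V-W)\ge R_n(p)/4$. Choose $s_0>z^\star$ such that $V(s_0)\le V(z^\star)/2$. Distinguishing between $s\ge s_0$ and $s<s_0$ in the definition of $w$, we see that on $[z_0,z^\star]$,
\[
V-W\ge\delta:=(V(z^\star)/2)\wedge g(ns_0,V(z^\star))>0 .
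\]
Define $z_{k+1}=z^\star\wedge\inf\{t>z_k:\ V(t)\le W(z_k)\}$. By right-continuity, $V(z_{k+1})\le W(z_k)\le V(z_k)-\delta$ unless $z_{k+1}=z^\star$. The sequence therefore reaches $z^\star$ in finitely many steps.

On $(z_k,z_{k+1})$, we write $V-W=h_++h_-$ with $h_+=V-W(z_k)$ and $h_-=W(z_k)-W$. Both functions are nonnegative, the first is nonincreasing and the second is nondecreasing. For $j\in\mathbb Z$, let $\mathcal I^\pm_{k,j}$ be the interior of the interval $\{t\in(z_k,z_{k+1}):\ 2^j\le h_\pm(t)<2^{j+1}\}$. Consider the two families of rectangles
\[
\mathcal I^+_{k,j}\times\left(W(z_k)+2^{j-1},W(z_k)+2^j\right)\quad\text{and}\quad\mathcal I^-_{k,j}\times\left(W(z_k)-2^j,W(z_k)-2^{j-1}\right).
\]
They lie in $\cD$, and their total areas are at least $\frac14\int h_+$ and $\frac14\int h_-$ respectively. Within each family, the second factors of the nonempty rectangles are disjoint and decrease as $t$ increases. For fixed $k$, this follows from the monotonicity of $h_\pm$. For different values of $k$, it holds because the second factors lie in $[W(z_k),V(z_k)]$ for the first family and in $[W(z_{k+1}),W(z_k)]$ for the second. One of the families has area at least $R_n(p)/32$, and we keep a large enough finite part of it.
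\end{proof}

\begin{lem}\label{lem-ass}
Given a chain with total area $\mathbf a$, there is a finite subset of $\mathcal N_n(p)$ over which the minimax risk is at least $c\,\mathbf a$.
\end{lem}

\begin{proof}
The perturbation of a ball by disjoint caps is classical \cite{Dud,MT,KS}. We apply it to all the rectangles at once.

Let $(t,s)\times(u,u+a)$ be one of them and let $\lambda=n(\sqrt s-\sqrt t)^2$. For $t<t'<s'<s$, we have $U(t')\le u<u+a\le V(s')$ and $V(t')\le2u$. By \eqref{eq-U}, this forces $V(t')-g(n(\sqrt{s'}-\sqrt{t'})^2,V(t'))\le u$. Since $a\le V(t')-u$, letting $t'\downarrow t$ and $s'\uparrow s$ gives
\begin{equation}\label{eq-rect}
a/u\le1\wedge2(\lambda u)^{-\gamma}.
\end{equation}

Let $\mathbb B(v)$ be the centred closed ball of volume $v$, and let $\rho=c_1a/u$ with $c_1\le1/(2d)$. A cap of $\mathbb B(u+a)$ whose height is $\rho$ times the radius does not meet $\mathbb B(u)$. Its volume $\kappa$ satisfies $\kappa\asymp\rho^{(d+1)/2}u$, and the ball has $2D$ disjoint such caps with $D\ge1\vee c\rho^{-(d-1)/2}$. These constants do not depend on $c_1$. By \eqref{eq-rect}, we may fix $c_1$, depending only on $d$, in such a way that
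\begin{equation}\label{eq-cap}
\lambda\kappa\le1/16\quad\text{and}\quad D\kappa\ge ca .
\end{equation}

We do this for each rectangle and group its caps in pairs. A binary vector $\omega$ selects one cap in each pair. For $z\in[t_i,s_i)$, let $F_z$ be $\mathbb B(u_i+a_i)$ with its selected caps removed. For the other levels $z>0$, let $F_z$ be the centred ball whose volume is the minimum of $V(z)$ and of the $u_i$ with $s_i\le z$. The sets $F_z$ are convex. They decrease with $z$ because the rectangles form a chain in $\cD$. For almost all $z$, we have $\mathbb B(W(z))\subset F_z\subset\mathbb B(V(z))$.

The function $f_\omega=\int_0^\infty\one_{F_z}\,dz$ therefore has convex superlevel sets and satisfies $f_\omega\le p^\circ$ a.e. Its integral $\zeta$ does not depend on $\omega$, and $\zeta\ge(1/2)\vee(1-R_n(p))$. It follows that $q_\omega=f_\omega/\zeta$ has a version in $\mathcal N_n(p)$, since $\TV(Q_\omega,P^\circ)\le\int(p^\circ-f_\omega)=1-\zeta$.

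On a cap attached to the $i$th rectangle, $f_\omega$ equals $t_i$ if the cap is selected and $s_i$ otherwise. Suppose that $\omega$ and $\omega'$ differ on a single pair of such caps. By \eqref{eq-cap},
\[
n\int(\sqrt{q_\omega}-\sqrt{q_{\omega'}})^2\le4\lambda\kappa\le1/4,\quad\text{so that}\quad\TV(Q_\omega^{\otimes n},Q_{\omega'}^{\otimes n})\le1/2 .
\]
The masses that $Q_\omega$ and $Q_{\omega'}$ give to the first cap $\Gamma$ of this pair differ by at least $\kappa_i(s_i-t_i)$. For any estimator $\widetilde P$, the average over $\omega$ of $\E_{Q_\omega}|Q_\omega(\Gamma)-\widetilde P(\Gamma)|$ is thus at least $\kappa_i(s_i-t_i)/4$. All the caps are disjoint, so $2\TV(Q_\omega,\widetilde P)\ge\sum_\Gamma|Q_\omega(\Gamma)-\widetilde P(\Gamma)|$. As in Assouad's lemma, the average risk is at least $\frac18\sum_iD_i\kappa_i(s_i-t_i)\ge c\,\mathbf a$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor-k}}\label{s75}
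Let $p$ take the positive values $y_1<\dots<y_{k'}$ with $k'\le k$. Set $y_0=0$, $V_i=|\{p\ge y_i\}|$, $x_i=y_iV_i$ and $\mu_i=(y_i-y_{i-1})V_i$. Then $x_i\le1$ and $\sum_i\mu_i=1$.

Let $\eps\in(0,1/2]$, $t\in[y_{i-1},y_i)$ and $\delta=1-t/y_i$. If $\delta>\eps$, letting $s\uparrow y_i$ gives $w(t)\le CV_i^\beta(n\delta^2y_i)^{-\gamma}$. If $\delta\le\eps$, we use \eqref{eq-eps} and $t\ge y_i/2$. Integrating in $t$, we obtain
\[
R_n(p)\le\eps+Cn^{-\gamma}\sum_ix_i^\beta\int_0^{\mu_i/x_i}(\delta\vee\eps)^{-2\gamma}\,d\delta .
\]
\begin{itemize}
\item If $d=2$, each term of the sum is at most $C\eps^{-1/3}$. We take $\eps=k^{3/4}/(2\sqrt n)$.
\item If $d=3$, the $i$th term is at most $\sqrt{x_i}\,[1+\log(1+\mu_i/(x_i\eps))]\le2+\log(1+\mu_i/\eps)$. By concavity, the sum is at most $k[2+\log(1+1/(k\eps))]$. We take $\eps=k/(2\sqrt n)$.
\item If $d\ge4$, then $2\gamma<1$ and the $i$th term is at most $Cx_i^\gamma\mu_i^{1-2\gamma}$. The sum is at most $Ck^{2\gamma}$. We let $\eps\to0$.
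\end{itemize}
In all cases $R_n(p)\le C\rho_{k,n}$, and the risk bound follows from Theorem~\ref{thm-up}.

Conversely, take $p$ with $y_i=1+i/k$ and $V_i=v(k-i+1)/k$ for $1\le i\le k$, where $v\in[2/5,1]$ makes it a density. Let $i\le\lceil k/2\rceil$ and $t=y_i-\delta$ with $0<\delta\le1/k$. Distinguishing between $s\ge y_i$ and $s<y_i$ shows that
\[
w(t)\wedge(V(t)/2)\ge a(\delta):=c\left[k^{-1}\wedge(n\delta^2)^{-\gamma}\right].
\]
The two terms in this minimum coincide at $\delta^\star=k^{(d+1)/4}/\sqrt n\le1/k$. Integrating gives $R_n(p)\ge ck\int_0^{1/k}a(\delta)\,d\delta\ge c\rho_{k,n}$.

Finally, if $c$ is small enough, then for each $\delta\le1/k$ the rectangles $(y_i-\delta,y_i)\times(V_i-a(\delta),V_i)$, $i\le\lceil k/2\rceil$, form a chain. Its area is at least $k\delta a(\delta)/2$. In the proof of Lemma~\ref{lem-ass}, the sets $F_z$ then change only at the levels $y_i$ and $y_i-\delta$, so that the densities $q_\omega$ belong to $\cO_{2k}$. We conclude by taking $\delta=\delta^\star$ if $d\le3$ and $\delta=1/k$ if $d\ge4$.\qed

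\end{document}
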